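\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{The Gaussian Approximation Fails for Degradable Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
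We study the number of qubits that can be sent over $n$ uses of a degradable quantum channel with a fixed error $\epsilon$. Tomamichel, Berta, and Renes conjectured that it is $nQ+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt n)$, where $Q$ is the capacity and $V_\epsilon$ is the coherent information variance. We disprove this conjecture with explicit channels of positive capacity, and no other choice of variance repairs it. In particular, a channel on three qubits carries $nQ+c\sqrt n$ qubits, with $c>0$, at error $1/3$. The codes use a steganographic encoder to hide a backup transmission, which becomes active only when the main transmission suffers too much noise. We also determine exactly when such an excess is possible. For $\epsilon\leq1/4$, no degradable channel carries more than $nQ+o(\sqrt n)$ qubits. For every $\epsilon>1/4$, some degradable channel exceeds $nQ$ by order $\sqrt n$.
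\end{abstract}

\section{Introduction}
The capacity of a channel describes codes of unbounded length. At blocklength $n$ and error $\epsilon$, the next term of the expansion also matters. For a discrete memoryless channel, the largest number of bits is $nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt n)$ \cite{Strassen,Hayashi,PPV}, and the same form holds for classical-quantum channels \cite{TT}. One consequence of this \emph{Gaussian approximation} is that exceeding $nC$ by order $\sqrt n$ requires an error above $1/2$. Feedback changes the picture. The authors of \cite{WSA} have shown that a transmitter who observes the noise can gain by using low-variance inputs when the transmission goes well and high-variance inputs when it goes badly.

For quantum information, the natural setting for this question is the class of degradable channels, whose capacity $Q$ has a single-letter formula \cite{DS}. Morgan and Winter proved that $Q$ is the optimal rate for every $\epsilon<1/2$ \cite{MW}. The strong converse was recently obtained for degradable channels \cite{Kondra} and then for all channels \cite{BT,CT}. At second order, Tomamichel, Berta, and Renes \cite{TBR} and Beigi, Datta, and Leditzky \cite{BDL} proved a Gaussian achievability bound. The former conjectured that it is tight for degradable channels (see the discussion of Result~5 in the arXiv version of \cite{TBR}). The conjecture holds for the qubit dephasing channel \cite{TBR}, and Wilde has recently obtained the second-order expansion for erasure channels of positive capacity \cite{Wilde}.

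We approach the conjecture with an idea from quantum steganography. Tahmasbi and Bloch \cite{TB}, building on \cite{RR,YAG}, replace the randomness that an observer expects to see by a sample from one bin of a hash function. They also let the transmitter keep a purification of that randomness, so that apparent noise carries entanglement. We place such a purified hash bin in a part of the channel input that does not contribute to the capacity. The channel reveals more symbols of the bin when the main transmission goes well, and the symbols left undetermined form a backup quantum code. The size of the backup thereby adapts to the noise, which produces an effect like that of \cite{WSA} without feedback. Our three results are as follows; Table~\ref{tb} compares them with the conjecture.
\begin{enumerate}
\item There are degradable channels of positive capacity for which the conjecture fails at every $\epsilon\in(0,1)$, and which admit no Gaussian approximation with any variance (Theorem~\ref{th:counter}).
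\item As the dimension of the backup system grows, the second-order term of these channels tends to a law with $\Phi^{-1}(2\epsilon)$ in place of $\Phi^{-1}(\epsilon)$ (Theorem~\ref{th:law}).
\item Some degradable channel exceeds $nQ$ by order $\sqrt n$ at error $\epsilon$ if and only if $\epsilon>1/4$ (Theorem~\ref{th:quarter}).
\end{enumerate}
\begin{table}[h]
\caption{Can a degradable channel carry $nQ+c\sqrt n$ qubits for some $c>0$?}
\label{tb}
\centering
\begin{tabular}{|c|ccc|}
\hline
 & $\epsilon\leq1/4$ & $1/4<\epsilon\leq1/2$ & $\epsilon>1/2$\\
\hline
Conjecture of \cite{TBR} & no & no & yes\\
Answer & no (Theorem~\ref{th:quarter}) & yes (Theorem~\ref{th:counter}) & yes \cite{BDL}\\
\hline
\end{tabular}
\end{table}
The converse in the third result needs no symmetry of the channel and no assumption on its optimal inputs. It borrows the symmetric dilation of \cite{MW} and the choice of input vector of \cite{BT}. The use of a zero-capacity erasure channel to help another channel goes back to \cite{SY}.

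Section~\ref{sec:not} fixes the notation and Section~\ref{sec:prob} states the conjecture. Section~\ref{sec:main} contains the theorems, which Section~\ref{sec:ex} illustrates. The proofs are in Section~\ref{sec:proof}, with two technical lemmas left to the appendices.

\section{Notation}
\label{sec:not}
All systems are finite-dimensional, and $\log$ is in base two. We write $\Phi$ for the standard normal distribution function, $x_+\eqdef\max(x,0)$, and $F(\rho,\sigma)\eqdef\norm{\sqrt\rho\sqrt\sigma}_1^2$. The symbol $\tO$ hides constant powers of $\log n$. The maximally entangled vector of two $M$-dimensional systems $R$ and $\widehat R$ is $\ket\Omega$, and its projector is $\Omega$.

For a vector $\chi$, not necessarily normalized, $\chi_X$ is the marginal of $\ket\chi\bra\chi$ on $X$. The logarithm of a positive semidefinite operator is set to zero on its kernel, so that $\rho^{\ii t}\eqdef e^{\ii t\ln\rho}$ is unitary. We define the vector
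\begin{align}
h_X(\chi)\eqdef-(\ln\chi_X)\chi .
\end{align}
If $V$ is a tensor product of an isometry on $X$ and an isometry on the remaining systems, then
\begin{align}
\label{eq:cov}
h_X(V\chi)=Vh_X(\chi).
\end{align}
We use strong subadditivity and the Alicki--Fannes inequality \cite{AF}. The latter states that a perturbation of trace norm $\gamma\leq1/2$ changes $H(X|U)$ by $O(\gamma\log(1/\gamma))$, with a constant depending only on $\dim X$.

\section{Problem Formulation}
\label{sec:prob}
Alice and Bob are linked by a channel $\calN$ from $A$ to $B$, with complementary channel $\calN^c$ from $A$ to the environment $E$. A code of dimension $M$ consists of an encoder, which maps one half of $\Omega$ into $A^n$, and a decoder, which maps $B^n$ to $\widehat R$. Its error is $1-\tr(\Omega\rho_{R\widehat R})$, where $\rho_{R\widehat R}$ is the final state. Let $M^*(\calN,n,\epsilon)$ be the largest dimension of a code with error at most $\epsilon$.

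The channel is \emph{degradable} if $\calN^c$ equals $\calN$ followed by another channel. Its capacity is then $Q=\max_\rho I_c(\rho)$, where $I_c(\rho)\eqdef H(\calN(\rho))-H(\calN^c(\rho))$ \cite{DS}. Let $\omega_{RBE}$ be the pure state produced by a purification of $\rho$. The coherent information variance is
\begin{align}
\label{eq:var}
V(\rho)\eqdef\norm{(\log\omega_{RB}-\log\omega_B)\omega}^2-I_c(\rho)^2=\norm{(\log\omega_{E}-\log\omega_B)\omega}^2-I_c(\rho)^2 .
\end{align}
Let $V_\epsilon$ be the minimum of $V(\rho)$ over the maximizers of $I_c$ if $\epsilon\leq1/2$, and the maximum otherwise. It is known \cite{TBR,BDL} that
\begin{align}
\label{eq:TBR}
\log M^*(\calN,n,\epsilon)\geq nQ+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)-O(\log n).
\end{align}
The conjecture is that \eqref{eq:TBR} is an equality up to $o(\sqrt n)$ for every degradable channel.

\section{Main Results}
\label{sec:main}
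We begin with the channels used in the counterexample. All proofs are given in Section~\ref{sec:proof}.

\begin{definition}
The channel $\calS$ acts on a cover qubit $C$ and a switch qubit $S$, and tosses a fair coin.
\begin{itemize}
\item On heads, it delivers $C$ intact and measures $S$ in the computational basis.
\item On tails, it measures $C$ in the computational basis and $S$ in the Hadamard basis.
\end{itemize}
Bob receives the coin and the measurement outcomes. The channel $\calE_d$ erases a $d$-dimensional backup system $T$ with probability $1/2$. We set $\calN_d\eqdef\calS\otimes\calE_d$.
\end{definition}

Let $Z_1$ and $Z_2$ be independent standard normal variables, and let $q_d(\epsilon)$ be the $\epsilon$-quantile of
\begin{align}
\Xi_d\eqdef\max\left\{\tfrac12Z_1,\ \tfrac12Z_1+Z_2\log d\right\}.
\end{align}
Each of the two terms is the fluctuation produced by an ordinary product input. Our first result says that a single code obtains the larger one.

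\begin{theorem}[counterexample]
\label{th:counter}
For $d\geq2$, the channel $\calN_d$ is degradable and has capacity $1/2$. For every $\epsilon\in(0,1)$,
\begin{align}
\label{eq:ach}
\log M^*(\calN_d,n,\epsilon)\geq\frac n2+\sqrt n\,q_d(\epsilon)-o(\sqrt n).
\end{align}
The coefficient has the following properties.
\begin{itemize}
\item We have $q_d(\epsilon)>\sqrt{V_\epsilon}\,\Phi^{-1}(\epsilon)$ for all $\epsilon\leq1/2$, and for all $\epsilon\in(0,1)$ if $d\geq5$.
\item We have $q_d(\epsilon)>0$ if and only if $\epsilon>\epsilon_d\eqdef\frac14+\frac1{2\pi}\arctan\frac1{2\log d}$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\epsilon_d<\epsilon\leq1/2$, we have $\sqrt V\Phi^{-1}(\epsilon)\leq0<q_d(\epsilon)$ for every $V\geq0$. Regularizing the variance, or replacing it by any other quantity, therefore cannot rescue the conjecture.
\end{remark}

The next theorem shows that these codes are nearly optimal when $d$ is large.

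\begin{theorem}[limiting law]
\label{th:law}
Let $\epsilon<1/2$. Uniformly in $d$,
\begin{align}
\label{eq:law}
\log M^*(\calN_d,n,\epsilon)\leq\frac n2+\frac{\sqrt n}2\Phi^{-1}(2\epsilon)+o(\sqrt n).
\end{align}
Moreover, $q_d(\epsilon)=\frac12\Phi^{-1}(2\epsilon)-O(1/\log d)$. If $d$ tends to infinity with $n$, however slowly, then \eqref{eq:law} is an equality.
\end{theorem}

The thresholds $\epsilon_d$ decrease to $1/4$. Our last result shows that no degradable channel does better.

\begin{theorem}[exact threshold]
\label{th:quarter}
If $\epsilon\leq1/4$, every degradable channel $\calN$ satisfies
\begin{align}
\log M^*(\calN,n,\epsilon)\leq nQ+o(\sqrt n).
\end{align}
If $\epsilon>1/4$, there are a degradable channel with $Q>0$ and a constant $c>0$ such that $\log M^*(\calN,n,\epsilon)\geq nQ+c\sqrt n$ for all large $n$.
\end{theorem}

\begin{remark}
We do not obtain a formula for the second-order coefficient of a general degradable channel. For $\calN_d$ with fixed $d$ and $\epsilon<1/2$, our bounds on that coefficient differ by $O(1/\log d)$.
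\end{remark}

\section{Examples}
\label{sec:ex}
\subsection{Three Qubits}
The channel $\calN_2$ has three input qubits, and $\epsilon_2\approx0.324$. At a rate equal to its capacity, the codes of Theorem~\ref{th:counter} reach a limiting fidelity of about $0.676$. The conjecture predicts $1/2$.

\subsection{The Two Factors Used Separately}
Neither factor of $\calN_d$ shows the effect by itself. If $n$ uses of $\calS$ produce $N$ heads, the state shared by the reference and Bob has Schmidt number at most $2^N$, and the fidelity is at most $2^N/M$. Together with \eqref{eq:TBR}, this gives
\begin{align}
\log M^*(\calS,n,\epsilon)=\frac n2+\frac{\sqrt n}2\Phi^{-1}(\epsilon)+o(\sqrt n).
\end{align}
For $\epsilon<1/2$, Lemma~\ref{lm:clone} below gives $M^*(\calE_d,n,\epsilon)\leq1/(1-2\epsilon)$ for all $n$. A channel that carries a bounded number of qubits thus adds order $\sqrt n$ qubits to $\calS$.

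\section{Proofs}
\label{sec:proof}
\subsection{One-shot Results}
We use the coding theorem \cite[Proposition~20]{MW} in the form recorded in \cite[Fact~1]{BT}, with the smooth min-entropy written out.

\begin{lemma}[\cite{MW}]
\label{lm:MW}
Let $\rho_{RE}$ be the state of the reference and the environment produced by a pure input to a channel. Suppose that states $\widetilde\rho_{RE}$ and $\tau_E$ satisfy
\begin{align}
\label{eq:smooth}
F(\widetilde\rho,\rho)\geq p\quad\text{and}\quad\widetilde\rho\leq\lambda\,\one_R\otimes\tau_E
\end{align}
with $p\in(0,1)$. If $\eta>0$ and $\delta\eqdef\sqrt{1-p}+\eta<1$, there is a code with error at most $\delta^2$ and $\log M\geq-\log\lambda-4\log(1/\eta)-1$.
\end{lemma}

We now construct the input. In $n$ uses of $\calN_d$, let $N$ be the number of heads, and let $\Lambda$ be the number of delivered backup systems minus the number of erased ones.

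\begin{lemma}
\label{lm:hash}
Let $0\leq m\leq n$ be an integer, and suppose that $p\eqdef\PP(N+\Lambda_+\log d\geq m)-2/n$ is positive. Some pure input to $\calN_d^{\otimes n}$ satisfies \eqref{eq:smooth} with $\lambda=3n2^{-m}/p$.
\end{lemma}
\begin{IEEEproof}
Let $g:\mathbb F_2^n\to\mathbb F_2^{n-m}$ be a uniformly random linear hash function. For $x\in\mathbb F_2^n$, let $\phi_x$ be independent Haar random unit vectors of $T^n$. We take $R=R_1R_2$, entangle $C^n$ maximally with $R_1$, and prepare
\begin{align}
\frac1{\sqrt{|g^{-1}(0)|}}\sum_{x\in g^{-1}(0)}\ket x_{R_2}\ket x_{S^n}\ket{\phi_x}_{T^n}.
\end{align}
Let $z$ collect the coins, the measurement outcomes, and the erasure pattern. Bob and the environment both hold $z$, so $\rho_{RE}$ is block diagonal in $z$. The distribution of $z$ does not depend on the vectors $\phi_x$. The rest of the environment is the erased part $T_E$ of $T^n$. Let $T_B$ be the delivered part, and let $d_E$ and $d_B$ be their dimensions.

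Given $z$, the state of $R_1$ is independent of $R_2T^n$ and has operator norm $2^{-N}$. The symbols of $x$ at the heads are fixed, and the Hadamard measurements only introduce signs. The state of $R_2T^n$ is therefore
\begin{align}
\omega=L^{-1/2}\sum_{x}\pm\ket x\ket{\phi_x},
\end{align}
where $x$ runs over a coset of the subspace of $g^{-1}(0)$ that vanishes at the heads. For fixed coins, the size $L$ of this subspace satisfies $L\geq2^{m-N}$ and $\EE L\leq1+2^{m-N}$. We distinguish two cases.

Suppose first that $N\geq m$. Then $L\leq n$ except with probability $2/n$, and we keep the whole block when $L\leq n$. Since $\omega_{R_2T_E}\leq L\,\one\otimes\omega_{T_E}$, the conditional state of $RT_E$ is then at most $n2^{-m}\one_R\otimes\omega_{T_E}$.

Suppose next that $N<m\leq N+\Lambda\log d$, so that $d_B\geq2^{m-N}d_E$. The marginal of $\phi_x$ on $T_B$ has mean $\one/d_B$ and mean purity $(d_B+d_E)/(d_Bd_E+1)$. Hence
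\begin{align}
\EE\tr\omega_{R_2T_E}^2=\EE\tr\omega_{T_B}^2\leq\frac1{d_B}+\frac1L\left(\frac1{d_B}+\frac1{d_E}\right)\leq\frac{3\cdot2^{N-m}}{d_E}.
\end{align}
We remove the eigenvalues of $\omega_{R_2T_E}$ that exceed $3n2^{N-m}/d_E$. Their sum has mean at most $1/n$. What remains of the conditional state of $RT_E$ is at most $3n2^{-m}\one_R\otimes\one/d_E$.

We discard all other blocks. For some choice of $g$ and $(\phi_x)$, the retained weight $p'$ is at least $p$. The retained operator is $\rho_{RE}$ multiplied by a projector that commutes with it. It is at most $3n2^{-m}\one_R\otimes\tau_E$ for a state $\tau_E$. Dividing it by $p'$ gives a state $\widetilde\rho$ with $F(\widetilde\rho,\rho)=p'$.
\end{IEEEproof}

The next lemma is a version of the no-cloning argument behind \cite{MW}.

\begin{lemma}
\label{lm:clone}
Suppose that some channel with two outputs $X$ and $X'$ has both marginals equal to $\mathcal A$. A code of dimension $M$ for the product of $\mathcal A$ and an $L$-dimensional noiseless channel has fidelity at most $\frac12(1+L/M)$.
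\end{lemma}
\begin{IEEEproof}
Let $G$ be the noiseless output, and let $U:GX\to\widehat RH$ dilate the decoder. Let $U':GX'\to\widehat R'H'$ be a copy of $U$. Set $T_1\eqdef\bra\Omega_{R\widehat R}U$ and $T_2\eqdef\bra\Omega_{R\widehat R'}U'$. Twice the fidelity is at most $\Vert T_1^\dagger T_1+T_2^\dagger T_2\Vert\leq1+\Vert T_1T_2^\dagger\Vert$. For a basis $(\ket a)$ of $G$, the maps $U_a\eqdef U\ket a$ and $U'_a\eqdef U'\ket a$ are isometries on different systems, and
\begin{align}
T_1T_2^\dagger=\sum_{a=1}^L{U'_a}^\dagger\,\big(\bra\Omega_{R\widehat R}\ket\Omega_{R\widehat R'}\big)\,U_a .
\end{align}
The middle factor has norm $1/M$.
\end{IEEEproof}

For the general converse we need to know that $h_X$ behaves almost like a linear map. This property is familiar from the Kalton--Peck map \cite{KP}. We derive it with the distributions of Nussbaum and Szko\l a \cite{NS}.

\begin{lemma}
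\label{lm:log}
Let $\tau\geq0$ act on $X$, and let $\chi_X\leq c\tau$. With $b^2\eqdef c\norm\chi^2+\tr\tau$, we have for all real $\theta$
\begin{align}
\norm{(\ln\chi_X-\ln\tau)\chi}\leq b\quad\text{and}\quad\norm{(\chi_X^{\ii\theta}-\tau^{\ii\theta})\chi}\leq b|\theta|.
\end{align}
\end{lemma}
\begin{IEEEproof}
Diagonalize $\chi_X=\sum_ap_a\ket{u_a}\bra{u_a}$ and $\tau=\sum_lq_l\ket{v_l}\bra{v_l}$. Set $w_{al}\eqdef p_a|\ip{u_a}{v_l}|^2$, which vanishes unless $p_a,q_l>0$. Every function $f$ satisfies
\begin{align}
\norm{(f(\chi_X)-f(\tau))\chi}^2=\sum_{a,l}w_{al}|f(p_a)-f(q_l)|^2 .
\end{align}
We have $\sum w_{al}\,p_a/q_l=\tr(\chi_X^2\tau^{-1})\leq c\norm\chi^2$ and $\sum w_{al}\,q_l/p_a\leq\tr\tau$. Both claims now follow from $\ln^2r\leq r+1/r$.
\end{IEEEproof}

\begin{corollary}
\label{cor:log}
Let $\chi$ and $\xi$ be vectors of norm $O(1)$.
\begin{enumerate}
\item There is a Hermitian operator $O_X$ such that $\norm{h_X(\zeta)-O_X\zeta}=O(1)$ for all $\zeta=\alpha\chi+\beta\xi$ with $|\alpha|,|\beta|\leq1$. The constant does not depend on any dimension.
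\item Let $X=X_1\cdots X_n$ with factors of fixed dimension, and let $X_{-i}$ omit $X_i$. Then $\Vert h_X(\chi)-h_{X_{-i}}(\chi)\Vert=O(1)$ and $\Vert(\chi_X^{\ii\theta}-\chi_{X_{-i}}^{\ii\theta})\chi\Vert=O(|\theta|)$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For the first item, apply Lemma~\ref{lm:log} to $\zeta$ with $\tau=\chi_X+\xi_X$ and $c=2$. For the second, apply it to $\chi$ with $\tau=\one_{X_i}\otimes\chi_{X_{-i}}$ and $c=\dim X_i$.
\end{IEEEproof}

\subsection{Proof of Main Results}
\begin{IEEEproof}[Proof of Theorem~\ref{th:counter}]
The environment of $\calS$ receives exactly the coin and the measurement outcomes, which Bob also holds. The channel $\calE_d$ is its own complement. Hence $\calN_d$ is degradable.

Consider one use, and condition on the coin and the outcomes. After averaging over the erasure, a tails branch has coherent information $0$. A heads branch has coherent information $\frac12(H(C|T)+H(C))\leq1$. Thus $Q=1/2$, and an input is optimal exactly when $C$ is maximally mixed and independent of $T$ in every heads branch.

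For an optimal input, let $\rho_T$ be the conditional state of $T$. The operator $\log\omega_E-\log\omega_B$ acts as $1\mp\log\rho_T$ on heads and as $\mp\log\rho_T$ on tails, with the sign set by the erasure. Therefore
\begin{align}
V(\rho)=\tfrac14+\EE\tr(\rho_T\log^2\rho_T)\geq\tfrac14 .
\end{align}
If $d\geq5$, then $\ln^2y\leq\ln^2d+2(y/d-1)\ln d$ for all $y\geq1$. Indeed, the inequality holds on $[e,\infty)$ by concavity, at $y=1$ because $\ln d\geq2-2/d$, and on $[1,e]$ by convexity. Applying it to the reciprocals of the nonzero eigenvalues of $\rho_T$ gives $V(\rho)\leq\frac14+\log^2d$.

The distribution function of $\Xi_d$ is continuous and strictly increasing. It lies strictly below those of the two normal variables in its definition, whose variances are $\frac14$ and $\frac14+\log^2d$. This proves the first property of $q_d$. The second follows from the rotation invariance of $(Z_1,Z_2)$, which gives $\PP(\Xi_d<0)=\epsilon_d$.

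Finally, fix $x<q_d(\epsilon)$ and let $m=\lfloor n/2+x\sqrt n\rfloor$. By the central limit theorem, the number $p$ in Lemma~\ref{lm:hash} tends to $\PP(\Xi_d\geq x)>1-\epsilon$. For large $n$, Lemma~\ref{lm:MW} with $\eta=1/n$ gives a code with error at most $\epsilon$ and $\log M\geq m-O(\log n)$. This proves \eqref{eq:ach}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:law}]
Given the coins, $\calN_d^{\otimes n}$ consists of $N$ noiseless qubits, some measurements, and erasure channels with probability $1/2$. Lemma~\ref{lm:clone} applies with $L=2^N$, so
\begin{align}
\epsilon\geq\tfrac12\EE(1-2^N/M)_+\geq\tfrac12(1-1/n)\,\PP(N\leq\log M-\log n).
\end{align}
The central limit theorem gives \eqref{eq:law}. Next,
\begin{align}
\PP(\Xi_d<x)=\tfrac12\Phi(2x)+\PP\big(0<Z_2\log d<x-\tfrac12Z_1\big),
\end{align}
and the last term is $O(1/\log d)$ for bounded $x$. This gives the estimate of $q_d$. If $d\to\infty$ with $n$ and $m=\lfloor n/2+x\sqrt n\rfloor$, the number $p$ in Lemma~\ref{lm:hash} tends to $1-\frac12\Phi(2x)$. Lemma~\ref{lm:MW} then gives the matching lower bound.
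\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:quarter}]
The second statement follows from Theorem~\ref{th:counter}, because $\epsilon_d\to1/4$. For the first, we compare Bob with a mirror receiver who has the same fidelity. Above capacity, both can succeed only if a certain symmetric fluctuation is positive. The union bound then limits their common fidelity to $3/4$. The main work is to show that the relevant noncommuting observables have joint laws in the limit. Entropies and $Q$ are in nats in this proof and in the appendices.

\emph{Step 1: a mirror and a tangent operator.}
Dilating $\calN$ and its degrading map gives an isometry $W_0:A\to G_0E'E$ whose marginals on $E$ and $E'$ are both $\calN^c$. Let $\mathsf S$ swap $E$ and $E'$. As in \cite{MW}, we set
\begin{align}
W\eqdef(\ket0\otimes W_0+\ket1\otimes\mathsf SW_0)/\sqrt2
\end{align}
and let $G$ consist of $G_0$ and the new qubit. The involution $\Theta$ that flips this qubit and applies $\mathsf S$ satisfies $\Theta W=W$. The marginal of $W$ on $E$ is still $\calN^c$, so its marginal on $GE'$ equals $\calN$ up to an isometry. We may therefore take $B=GE'$.

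Let $\sigma$ maximize $H(G|E')$ over the states $(1-\frac1n)\calN(\rho)+\frac1n\one/\dim B$, and set $k\eqdef\ln\sigma_{E'}-\ln\sigma$. Then
\begin{align}
\label{eq:k}
\norm k=O(\log n),\qquad H(G|E')_\beta\leq\tr(k\beta)\ \text{ for all states }\beta,\qquad W^\dagger kW\leq Q+O\Big(\frac{\log n}n\Big).
\end{align}
The second claim is the data processing inequality for $D(\beta\Vert\sigma)$. For the third, note that $k$ is the gradient of $H(G|E')$ at $\sigma$. Hence $\tr(k\beta)\leq H(G|E')_\sigma$ for every $\beta$ in the set over which we maximized. Moreover, $H(G|E')_\sigma\leq Q+O(n^{-1}\log n)$ by continuity, because $H(G|E')_{\calN(\rho)}=I_c(\rho)$.

With $P_0\eqdef WW^\dagger$, we also define
\begin{align}
k'\eqdef\Theta k\Theta,\qquad j\eqdef P_0(k+k')(\one-P_0)+(\one-P_0)(k+k')P_0 .
\end{align}
Conjugation by $\Theta$ negates $[k,k']$ and exchanges $[j,k]$ with $[j,k']$. A direct computation gives $W^\dagger[j,k+k']W=0$. Therefore
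\begin{align}
\label{eq:comm}
W^\dagger[k,k']W=W^\dagger[j,k]W=W^\dagger[j,k']W=0 .
\end{align}

From now on, $B,G,E,E'$, and $\Theta$ refer to all $n$ positions, and a subscript $i$ selects one position. Let $P_i$ be $P_0$ at position $i$, and set
\begin{align}
P\eqdef\prod_{i=1}^nP_i,\qquad\nu(\chi)\eqdef\sum_{i=1}^n\norm{(\one-P_i)\chi}^2\geq\norm{(\one-P)\chi}^2 .
\end{align}

\emph{Step 2: the code.}
Suppose that the claim is false. Then there is $x>0$ such that, for infinitely many $n$, some code has $\ln M\geq nQ+x\sqrt n$ and fidelity at least $3/4$. Let $U:B\to\widehat RH$ dilate its decoder, and let $\Pi\eqdef U^\dagger\Omega U$. Following \cite{BT}, let $\psi$ be a unit eigenvector of $P\Pi P$ on $RBE$ for its largest eigenvalue $F_n\geq3/4$. Then
\begin{align}
\label{eq:eig}
P\psi=\Theta\psi=\psi,\qquad P\Pi\psi=F_n\psi,\qquad\norm{\Pi\psi}^2\leq F_n .
\end{align}
We consider five Hermitian operators,
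\begin{gather}
Y\eqdef\frac{\sum_i(k_i-Q)}{\sqrt n},\qquad Y'\eqdef\frac{\sum_i(k_i'-Q)}{\sqrt n},\qquad J\eqdef\frac{\sum_ij_i}{\sqrt n},\\
D\eqdef\frac{\ln\psi_E-\ln\psi_{E'}}{\sqrt n},\qquad K\eqdef\frac{\ln\psi_E-\ln\psi_B-\ln M}{\sqrt n}.
\end{gather}
To each such operator $\Gamma$ we attach a map $\widehat\Gamma$ on vectors. For $Y$, $Y'$, and $J$, it is $\Gamma$ itself. For the other two,
\begin{align}
\widehat D(\chi)\eqdef\frac{h_{E'}(\chi)-h_E(\chi)}{\sqrt n},\qquad\widehat K(\chi)\eqdef\frac{h_B(\chi)-h_E(\chi)-\chi\ln M}{\sqrt n}.
\end{align}
By Corollary~\ref{cor:log}, vectors of bounded norm satisfy
\begin{align}
\label{eq:sym}
\ip\xi{\widehat\Gamma(\chi)}=\ip{\widehat\Gamma(\xi)}\chi+O(n^{-1/2}).
\end{align}

Let $\chi=e^{\ii sD}e^{\ii tK}\psi$. Since $\psi_B^{\ii\theta}\psi=\psi_{RE}^{\ii\theta}\psi$, applying $\psi_B^{\ii\theta}$ to $\psi$ changes none of the marginals on $B$, $E$, and $E'$. Hence $\chi$ has the same marginals as $\psi$ on $E$ and $E'$, and the same spectrum on $B$. Up to a phase, $\chi$ results from three steps $\xi\mapsto\xi_X^{\ii\theta}\xi$, with $X=B,E',E$ in turn and $|\theta|\leq(|s|+|t|)/\sqrt n$. By Corollary~\ref{cor:log}, each step agrees within $O(|\theta|)$ with a unitary that does not act on position $i$. Therefore
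\begin{align}
\label{eq:loc}
\norm{(\one-P_i)\chi}+\norm{\chi_{B_i}-\psi_{B_i}}_1=O\big((|s|+|t|)/\sqrt n\big).
\end{align}

The vector $\Omega U\psi$ is the product of $\ket\Omega$ and a vector of $HE$. With $\widehat RH$ in the role of $B$, it thus satisfies $\widehat K(\Omega U\psi)=0$. By \eqref{eq:cov} we have $UKe^{\ii tK}\psi=\widehat K(Ue^{\ii tK}\psi)$. So \eqref{eq:sym} shows that the derivative of $\ip{\Omega U\psi}{Ue^{\ii tK}\psi}$ is $O(n^{-1/2})$, that is,
\begin{align}
\label{eq:atom}
\ip{\Pi\psi}{e^{\ii tK}\psi}=F_n+O(|t|/\sqrt n).
\end{align}
By \eqref{eq:loc}, $\norm{(\one-P)e^{\ii tK}\psi}=O(|t|)$. With \eqref{eq:eig}, the left side of \eqref{eq:atom} is therefore $F_n\ip\psi{e^{\ii tK}\psi}+O(|t|)$. We conclude that, uniformly in $n$,
\begin{align}
\label{eq:Ktight}
\ip\psi{e^{\ii tK}\psi}=1+O(|t|).
\end{align}
Letting $t\to0$ gives $\ip\psi{K\psi}=O(1)$. Since $\psi_E=\psi_{E'}$, this implies
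\begin{align}
\label{eq:near}
H(G|E')_\psi=H(B)_\psi-H(E)_\psi\geq nQ-O(\sqrt n).
\end{align}

\emph{Step 3: conserved quantities.}
Define
\begin{align}
\Delta(\chi)\eqdef\Big\langle\chi\,\Big|\,\sum_ik_i\chi-h_B(\chi)+h_{E'}(\chi)\Big\rangle .
\end{align}
This function is homogeneous of degree two. For a unit vector, strong subadditivity and \eqref{eq:k} give
\begin{align}
\label{eq:Delta}
\Delta(\chi)=\sum_i\ip\chi{k_i\chi}-H(G|E')_\chi\geq\sum_i\big(\ip\chi{k_i\chi}-H(G_i|E_i')_\chi\big)\geq0 .
\end{align}
Let $\calT$ be the set of sequences of vectors, indexed by $n$, with
\begin{align}
\norm\chi=O(1),\qquad\nu(\chi)=\tO(1),\qquad\Delta(\chi)=\tO(\sqrt n).
\end{align}
Below, the parameters $s$ and $t$ may be arbitrary bounded sequences, so all estimates are uniform on compact sets. The set $\calT$ has three properties.
\begin{itemize}
\item It is a linear space. Indeed, $\sqrt\nu$ is a seminorm, $\Delta\geq0$, and Corollary~\ref{cor:log} gives $\Delta(\chi+\xi)+\Delta(\chi-\xi)=2\Delta(\chi)+2\Delta(\xi)+O(1)$.
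\item Both $\calT$ and $\Theta\calT$ are invariant under $e^{\ii sY}$, $e^{\ii sY'}$, and $e^{\ii sJ}$. Each of these, and its conjugate by $\Theta$, is a product of $n$ single-position unitaries within $\tO(n^{-1/2})$ of the identity. The $i$th factor changes $\norm{(\one-P_i)\chi}$ and $\ip\chi{k_i\chi}$ by $\tO(n^{-1/2})$ and leaves these quantities unchanged at other positions. For $X=B,E'$, it preserves $H(X_{-i})$ and changes $H(X_i|X_{-i})$ by $\tO(n^{-1/2})$.
\item It contains $e^{\ii sD}e^{\ii tK}\psi$. Indeed, $\Delta(\psi)=O(\sqrt n)$ by \eqref{eq:k} and \eqref{eq:near}, and the rest follows from \eqref{eq:loc}. Since $\Theta D\Theta=-D$, we also have $e^{\ii sD}\psi\in\Theta\calT$.
\end{itemize}

We need two further facts.
\begin{lemma}
\label{lm:rot}
For a unit vector $\chi$ and bounded $s$, applying $e^{\ii sY}$ changes $H(E')$ by at most $2n^{-1/4}\Delta(\chi)+\tO(n^{1/4})$.
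\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rot}.
\end{IEEEproof}
\begin{lemma}
\label{lm:tight}
For $\Gamma\in\{Y,Y',J,D,K\}$ and $|s|\leq1$, we have $\norm{e^{\ii s\Gamma}\psi-\psi}=O(\sqrt{|s|})$ uniformly in $n$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tight}.
\end{IEEEproof}

Let $V=e^{\ii s\Gamma'}$. We claim that
\begin{align}
\label{eq:cons}
\ip{V\xi}{\widehat\Gamma(V\chi)}=\ip\xi{\widehat\Gamma(\chi)}+o(1)
\end{align}
in each of the following cases.
\begin{enumerate}
\item $(\Gamma',\Gamma)$ is $(Y,K)$ or $(D,K)$, and $\chi,\xi$ are arbitrary.
\item $(\Gamma',\Gamma)=(Y,D)$ and $\chi,\xi\in\calT$, or $(\Gamma',\Gamma)=(Y',D)$ and $\chi,\xi\in\Theta\calT$.
\item $(\Gamma',\Gamma)$ is $(Y,Y')$, $(J,Y)$, or $(J,Y')$, and $\chi,\xi\in\calT$.
\end{enumerate}
The first case is exact by \eqref{eq:cov}. In the others, it suffices to treat $\xi=\chi$, because the polarization identity holds for $\widehat\Gamma$ up to $O(n^{-1/2})$ by Corollary~\ref{cor:log}. The second case is then Lemma~\ref{lm:rot} and its image under $\Theta$, since $Y$ does not act on $E$. In the third case, the derivative in $s$ of the left side is, up to a phase, the mean of $\frac1n\sum_ic_i$ in $V\chi$. Here $c$ is one of the commutators in \eqref{eq:comm}. Since $P_ic_iP_i=0$, this mean has modulus at most $2\norm c\norm\chi\sqrt{\nu(V\chi)/n}=o(1)$.

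\emph{Step 4: joint laws.}
Let $(\Gamma_1,\Gamma_2,\Gamma_3)$ be one of the ordered triples
\begin{align}
(Y,D,K),\qquad(Y,Y',D),\qquad(J,Y,Y').
\end{align}
For $s\in\mathbb R^3$, set $\psi_s\eqdef e^{\ii s_1\Gamma_1}e^{\ii s_2\Gamma_2}e^{\ii s_3\Gamma_3}\psi$. These vectors lie in $\calT$ for the first triple and in $\calT\cap\Theta\calT$ for the other two. Differentiating in $s_l$ inserts $\ii\Gamma_l$ in front of $e^{\ii s_l\Gamma_l}\cdots e^{\ii s_3\Gamma_3}\psi$. On that vector, $\Gamma_l$ agrees with $\widehat\Gamma_l$, because the relevant marginals are those of $\psi$. Moving $\widehat\Gamma_l$ past the remaining unitaries with \eqref{eq:cons} gives
\begin{align}
\label{eq:der}
\ip{\psi_t}{\partial_l\psi_s}=\ii\ip{\psi_t}{\widehat\Gamma_l(\psi_s)}+o(1).
\end{align}
By \eqref{eq:der} and \eqref{eq:sym}, the derivative of $\ip{\psi_t}{\psi_s}$ under a common translation of $s$ and $t$ is $o(1)$. Hence
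\begin{align}
\ip{\psi_t}{\psi_s}=\ip\psi{\psi_{s-t}}+o(1).
\end{align}
With Lemma~\ref{lm:tight}, this shows that the functions $s\mapsto\ip\psi{\psi_s}$ are asymptotically equicontinuous. Along a subsequence, they converge locally uniformly to a continuous positive definite function. By Bochner's theorem, the limit is the characteristic function of a probability measure $\mu$ on $\mathbb R^3$.

We use one subsequence for all three triples, and we denote the coordinates by $\mathsf Y,\mathsf Y',\mathsf J,\mathsf D,\mathsf K$. Setting a component of $s$ to zero shows that the three laws agree on their common marginals. Conjugation by $\Theta$ shows that $(\mathsf Y',-\mathsf D)$ has the law of $(\mathsf Y,\mathsf D)$.

Let $f$ be smooth with compact support. Set $\xi\eqdef\int f(s)\psi_s\,ds$ and $\check f(y)\eqdef\int f(s)e^{\ii s\cdot y}ds$. Then $\norm\xi^2\to\int|\check f|^2d\mu$. By \eqref{eq:sym}, \eqref{eq:der}, and integration by parts,
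\begin{align}
\ip{\widehat\Gamma_l(\xi)}\xi&=\int f(s)\ip\xi{\widehat\Gamma_l(\psi_s)}\,ds+o(1)\nonumber\\
&=\ii\int\partial_lf(s)\ip\xi{\psi_s}\,ds+o(1)\longrightarrow\int y_l|\check f(y)|^2d\mu(y).
\label{eq:mean}
\end{align}
On the other hand,
\begin{align}
\ip{Y\xi+\widehat D(\xi)-\widehat K(\xi)}\xi&=\frac{\Delta(\xi)+(\ln M-nQ)\norm\xi^2}{\sqrt n}\geq x\norm\xi^2,\\
\ip{(J-Y-Y')\xi}\xi&\geq-\tO(n^{-1/2})\big(\norm\xi^2+\nu(\xi)\big)=-o(1).
\end{align}
The second line holds because $k+k'-2Q-j$ is block diagonal with respect to $P_0$. By \eqref{eq:k}, it is at most $O(n^{-1}\log n)$ on the range of $P_0$ and at most $O(\log n)$ on its complement. The functions $\check f$ are dense in the Schwartz space, which contains every smooth bump function. So \eqref{eq:mean} implies that, almost surely,
\begin{align}
\label{eq:as}
\mathsf Y+\mathsf D-\mathsf K\geq x\qquad\text{and}\qquad\mathsf Y+\mathsf Y'\leq\mathsf J .
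\end{align}

\emph{Step 5: the union bound.}
Let $\xi_r\eqdef\frac1r\int_0^re^{\ii tK}\psi\,dt$. By \eqref{eq:atom}, \eqref{eq:eig}, and the Cauchy--Schwarz inequality, $\norm{\xi_r}^2\geq F_n-o(1)$. Letting $n\to\infty$ and then $r\to\infty$ gives $\PP(\mathsf K=0)\geq3/4$. By \eqref{eq:as} and the mirror symmetry,
\begin{align}
\PP(\mathsf Y+\mathsf D\geq x)=\PP(\mathsf Y'-\mathsf D\geq x)\geq\tfrac34 .
\end{align}
Both events are defined under the law of the second triple. Therefore
\begin{align}
\label{eq:contra}
\PP(\mathsf J\geq2x)\geq\PP(\mathsf Y+\mathsf Y'\geq2x)\geq\tfrac12 .
\end{align}

However, $j$ is off-diagonal with respect to $P_0$, so $W^\dagger e^{\ii\theta j}W=W^\dagger\cos(\theta j)W\geq0$ whenever $|\theta|\norm j\leq\pi/2$. It follows that $\ip\psi{e^{\ii sJ}\psi}\geq0$ for each $s$ and all large $n$. The characteristic function of $\mathsf J$ is thus nonnegative, and in particular $\mathsf J$ is symmetric. The function $(1-|y|/(2x))_+$ has a Fourier transform that is positive almost everywhere, so its expectation is positive and $\PP(|\mathsf J|<2x)>0$. Hence $\PP(\mathsf J\geq2x)<1/2$, which contradicts \eqref{eq:contra}.
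\end{IEEEproof}

\appendices
\section{Proof of Lemma~\ref{lm:rot}}
\label{app:rot}
Let $\theta=s/\sqrt n$ and $\lambda=n^{-1/4}\leq1/2$. We apply the factors $e^{\ii\theta k_i}$ in the order $i=1,\dots,n$. Let $\rho$ be the state of $G_iE'$ just before step $i$, and set
\begin{align}
\rho(t)\eqdef e^{\ii tk_i}\rho e^{-\ii tk_i},\qquad\delta_i(t)\eqdef\tr(k_i\rho(t))-H(G_i|E')_{\rho(t)} .
\end{align}
Strong subadditivity and \eqref{eq:k} give $\delta_i(t)\geq0$ for all $t$. The quantities $\tr(k_i\rho(t))$, $H(G_iE')$, and $H(E'_{-i})$ do not depend on $t$. Hence, for all $t$,
\begin{align}
\label{eq:floor}
H(E_i'|E'_{-i})_{\rho(t)}-H(E_i'|E'_{-i})_\rho=\delta_i(t)-\delta_i(0)\geq-\delta_i(0).
\end{align}
A small rotation is close to a rare large one: Taylor's formula gives
\begin{align}
\norm{\rho(\theta)-(1-\lambda)\rho-\lambda\rho(\theta/\lambda)}_1\leq4\norm k^2\theta^2/\lambda=\tO(n^{-3/4}).
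\end{align}
By the Alicki--Fannes inequality, the concavity of conditional entropy, and \eqref{eq:floor} at $t=\theta/\lambda$, step $i$ lowers $H(E')$ by at most $\lambda\delta_i(0)+\tO(n^{-3/4})$.

Conditioning also on $G_1\cdots G_{i-1}$ can only increase $\delta_i(0)$. The earlier rotations then act entirely on the conditioning systems and can be removed. Thus
\begin{align}
\sum_i\delta_i(0)\leq\sum_i\big(\ip\chi{k_i\chi}-H(G_i|G_1\cdots G_{i-1}E')_\chi\big)=\Delta(\chi).
\end{align}
The total change $u$ of $H(E')$ therefore satisfies $u\geq-\lambda\Delta(\chi)-\tO(n^{1/4})$. We apply the same bound to $e^{\ii sY}\chi$ and $-s$. Since $\Delta(e^{\ii sY}\chi)=\Delta(\chi)+u$, we obtain $(1-\lambda)u\leq\lambda\Delta(\chi)+\tO(n^{1/4})$, which completes the proof.

\section{Proof of Lemma~\ref{lm:tight}}
\label{app:tight}
For $K$, the claim follows from \eqref{eq:Ktight}. For $D$, we have $PDP=0$, because $\psi_E=\psi_{E'}$ and the two systems are outputs of the same channel. Moreover, $\one-P_i$ annihilates $h_{E_{-i}}(\psi)$ and $h_{E'_{-i}}(\psi)$. Corollary~\ref{cor:log} then gives $\norm{D\psi}^2\leq\nu(D\psi)=O(1)$, which suffices.

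For the other three operators, let $v_i\eqdef\norm{(\one-P_i)k_i\psi}$. We first show that
\begin{align}
\label{eq:v}
\sum_iv_i^2=O(n).
\end{align}
Set $\gamma_i\eqdef\ip\psi{k_i\psi}-H(G_i|E_i')_\psi$. Then $0\leq\gamma_i=O(\log n)$, and $\sum_i\gamma_i\leq\Delta(\psi)=O(\sqrt n)$ by \eqref{eq:Delta}. If $v_i>0$, consider the unit vector
\begin{align}
(\cos t)\,\psi-(\sin t)\,v_i^{-1}(\one-P_i)k_i\psi .
\end{align}
Its mean of $k_i$ is at most $\ip\psi{k_i\psi}-v_i\sin2t+2\norm kt^2$. The entropy of a subsystem of fixed dimension is a Lipschitz function of the Schmidt coefficients, and hence of the vector. So $H(G_i|E_i')$ changes by $O(t)$, and \eqref{eq:k} implies
\begin{align}
v_i\sin2t\leq\gamma_i+2\norm kt^2+O(t).
\end{align}
The choice $t=1/\ln n$ gives $v_i=O(1+\gamma_i\log n)$, and \eqref{eq:v} follows.

The vectors $j_i\psi=(\one-P_i)(k_i+k_i')\psi$ are mutually orthogonal and have norm at most $2v_i$. Hence $\norm{J\psi}=O(1)$.

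Finally, let $Y_0\eqdef n^{-1/2}\sum_iP_i(k_i-Q)P_i$. By \eqref{eq:k}, $Y_0\leq o(1)$. By \eqref{eq:near} and \eqref{eq:Delta}, $\ip\psi{Y_0\psi}\geq-O(1)$. Thus $|Y_0|$ has bounded mean in $\psi$, and $\norm{e^{\ii sY_0}\psi-\psi}^2=O(|s|)$. For $|t|\leq1$, the vector $\chi=e^{\ii tY_0}\psi$ lies in the range of $P$, and so
\begin{align}
\norm{(Y-Y_0)\chi}^2=\frac1n\sum_i\norm{(\one-P_i)k_i\chi}^2\leq\frac1n\sum_i\big(v_i+\tO(n^{-1/2})\big)^2=O(1).
\end{align}
Duhamel's formula gives $\norm{(e^{\ii sY}-e^{\ii sY_0})\psi}=O(|s|)$. This proves the claim for $Y$, and conjugation by $\Theta$ proves it for $Y'$.

\begin{thebibliography}{99}
\bibitem{Strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962.
\bibitem{Hayashi} M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
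\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{TT} M.~Tomamichel and V.~Y.~F. Tan, ``Second-order asymptotics for the classical capacity of image-additive quantum channels,'' \emph{Commun. Math. Phys.}, vol.~338, 2015.
\bibitem{WSA} A.~B. Wagner, N.~V. Shende, and Y.~Altu\u{g}, ``A new method for employing feedback to improve coding performance,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
\bibitem{DS} I.~Devetak and P.~W. Shor, ``The capacity of a quantum channel for simultaneous transmission of classical and quantum information,'' \emph{Commun. Math. Phys.}, vol.~256, 2005.
\bibitem{MW} C.~Morgan and A.~Winter, ``\,`Pretty strong' converse for the quantum capacity of degradable channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{Kondra} T.~V. Kondra, R.~Brinster, H.~Kampermann, D.~Bru\ss, and N.~Wyderka, ``Sharp quantum capacity thresholds: Exponential strong converses for degradable and antidegradable channels,'' arXiv:2608.01308, 2026.
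\bibitem{BT} S.~Beigi and M.~Tomamichel, ``Strong converses for quantum channel capacities from blowing-up lemmata,'' arXiv:2609.11771, 2026.
\bibitem{CT} H.-C. Cheng and M.~Tomamichel, ``No information transmission through quantum channels above capacity,'' arXiv:2609.08998, 2026.
\bibitem{TBR} M.~Tomamichel, M.~Berta, and J.~M. Renes, ``Quantum coding with finite resources,'' \emph{Nat. Commun.}, vol.~7, 2016, arXiv:1504.04617.
\bibitem{BDL} S.~Beigi, N.~Datta, and F.~Leditzky, ``Decoding quantum information via the Petz recovery map,'' \emph{J. Math. Phys.}, vol.~57, 2016, arXiv:1504.04449.
\bibitem{Wilde} M.~M. Wilde, ``Second-order asymptotics for the quantum and private capacities of the erasure channel,'' arXiv:2611.32395, 2026.
\bibitem{TB} M.~Tahmasbi and M.~Bloch, ``Steganography protocols for quantum channels,'' arXiv:1907.09602, 2019.
\bibitem{RR} J.~M. Renes and R.~Renner, ``Noisy channel coding via privacy amplification and information reconciliation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
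\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{SY} G.~Smith and J.~Yard, ``Quantum communication with zero-capacity channels,'' \emph{Science}, vol.~321, 2008.
\bibitem{AF} R.~Alicki and M.~Fannes, ``Continuity of quantum conditional information,'' \emph{J. Phys. A}, vol.~37, 2004.
\bibitem{KP} N.~J. Kalton and N.~T. Peck, ``Twisted sums of sequence spaces and the three space problem,'' \emph{Trans. Amer. Math. Soc.}, vol.~255, 1979.
\bibitem{NS} M.~Nussbaum and A.~Szko\l a, ``The Chernoff lower bound for symmetric quantum hypothesis testing,'' \emph{Ann. Statist.}, vol.~37, 2009.
\end{thebibliography}
\end{document}
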